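\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\Z{{\mathbb Z}}\def\T{{\mathbb T}}\def\P{{\mathbb P}}\def\E{{\mathbb E}}
\def\cE{{\mathcal E}}\def\cF{{\mathcal F}}\def\cG{{\mathcal G}}\def\cW{{\mathcal W}}
\def\cA{{\mathcal A}}\def\cU{{\mathcal U}}
\def\KL{{\rm KL}}\def\Ent{{\rm Ent}}\def\cost{{\rm cost}}\def\capa{{\rm cap}}
\def\gep{\varepsilon}\def\la{\langle}\def\ra{\rangle}
\newcommand{\step}[1]{\par\medskip\noindent{\bf Step #1.}\ }

\begin{document}

\title{On a random copolymer that forms its own emulsion:\\
critical curve and order of the phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an undirected random copolymer that fills a $d$-dimensional lattice at constant density. Its monomers are of type $A$ or $B$, with probabilities $p$ and $1-p$, and their sequence is quenched. Monomers of equal type attract each other. The bonds prevent the two types from separating macroscopically, so at low temperature the chain forms an emulsion out of its own monomers. We work in the limit where the volume and the number of monomers per site both diverge, at arbitrary relative speed.

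In 1989 Shakhnovich and Gutin predicted, by the replica method, that this microphase separation is a third order phase transition. We show that the prediction is right for $p=\frac12$ and for no other $p$ when $d\geq2$. With $\delta$ the distance to the critical inverse temperature, the results for $d\geq 2$ are: (1) the quenched critical curve is the coexistence curve of the unbonded monomers; (2) for $p=\frac12$ the free energy is asymptotic to $\delta^3/27$, and the domains have size of order $\delta^{-1/2}$; (3) for $p\neq\frac12$ the transition is of infinite order, the logarithm of the free energy being of order $-\delta^{-3}$ for $d=2$ and $-\delta^{-3/2}$ for $d\geq3$, and the emulsion consists of rare droplets of size of order $\delta^{-1}$. For $d=1$ and $p\neq\frac12$ the disorder shifts the critical point.

\medskip\noindent
\emph{AMS subject classifications.} 60F10, 60K37, 82B27, 82D60.
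\end{abstract}

\section{Introduction and main results}

\subsection{Background}

Most mathematical work on random copolymers takes the medium as given. The basic example is a single flat interface between two solvents (Bolthausen and den Hollander \cite{BdH}). Den Hollander and Whittington \cite{dHW} replaced the interface by an \emph{emulsion}, built from large square blocks of oil and water. Den Hollander and P\'etr\'elis \cite{dHP1} proved that the localization transition in that model is exactly of second order when the oil percolates. They went on to treat the non-percolating regime \cite{dHP2} and to relax the restrictions on the path \cite{dHP3}. In all these papers the path is directed and the droplets are frozen, with their shape, size and density fixed in advance.

Copolymers are of interest to a large extent because they \emph{create} emulsions, and a frozen medium cannot show this. The simplest system that does is a dense \emph{melt}, or a large globule, in which the medium seen by a monomer consists of the other monomers. The two types tend to demix. However, any long stretch of the chain contains both types in nearly fixed proportions, so only microscopic domains can form. This is called \emph{microphase separation}. Three questions arise. At what temperature does it set in? What is the order of the transition? How large are the domains? They have been discussed in the physics literature since 1989, to our knowledge without rigorous results. We answer them in the high density limit, for every composition and every dimension $d\geq2$.

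The remainder of Section 1 contains the model, the earlier predictions and four theorems. Section \ref{S2} derives a variational formula for the free energy and two entropy inequalities. Sections \ref{S3} and \ref{S4} deal with the symmetric and the asymmetric copolymer, and Section \ref{S5} with the critical curve and the domain size.

\subsection{The model}

Let $\omega=(\omega_i)$ be i.i.d.\ with law $\P$, where $\omega_i=+1$ (type $A$) with probability $p$ and $\omega_i=-1$ (type $B$) with probability $1-p$. By symmetry we may take $p\in(0,\frac12]$. Put
\[
b=1-2p\in[0,1),\qquad \xi_i=\omega_i+b,
\]
so that $\xi_i$ is centred. On $\Z^d$ and on the torus $\T_L=(\Z/L\Z)^d$, $L\geq3$, let $P$ be the kernel of the lazy simple random walk: $P(x,x)=\frac12$, and $P(x,y)=\frac1{4d}$ for neighbours $x\sim y$. A \emph{path} is a sequence $\pi$ of sites in which consecutive terms are equal or adjacent. Its weight is $P(\pi)=\prod_iP(\pi_i,\pi_{i+1})$.

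Fix an integer $\rho$, the \emph{density}, and let $n=\rho L^d$. Let $\cW_{\rho,L}$ be the set of paths $(\pi_1,\dots,\pi_n)$ in $\T_L$ that visit every site exactly $\rho$ times. This constraint says that the melt is incompressible. The Hamiltonian and the partition sum are
\begin{equation}\label{ham}
H^\omega(\pi)=-\frac{\beta}{2\rho}\sum_{i,j=1}^n\xi_i\xi_j\,P(\pi_i,\pi_j),
\qquad
Z^\omega_{\rho,L}=\sum_{\pi\in\cW_{\rho,L}}P(\pi)\,e^{-H^\omega(\pi)},
\end{equation}
with $\beta\geq0$. Thus monomers interact when they occupy the same site or adjacent sites. By incompressibility, writing $\omega_i\omega_j$ in place of $\xi_i\xi_j$ would only add a term that does not depend on $\pi$. The \emph{quenched free energy} is
\begin{equation}\label{fdef}
f(\beta;p)=\lim_{\rho,L\to\infty}\frac1n\log Z^\omega_{\rho,L}.
\end{equation}
No relation between $\rho$ and $L$ is imposed, so $L$ may be arbitrarily large compared to $\rho$. The limit $\rho\to\infty$ is of the type introduced by Lebowitz and Penrose \cite{LP}: each monomer interacts weakly with many others.

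For functions on a torus, $\la\cdot\ra$ denotes the average, and $\la\cdot,\cdot\ra$, $\|\cdot\|$ and $\|\cdot\|_1$ are the inner product, the $L^2$-norm and the $L^1$-norm for the uniform probability measure. The \emph{profile} of $\pi$ is the local excess of type $A$,
\[
u^\pi(x)=\frac1\rho\sum_{i=1}^n\xi_i\,1\{\pi_i=x\}.
\]
We have $-H^\omega(\pi)=n\,\cU(u^\pi)$ with $\cU(u)=\frac\beta2\la u,Pu\ra$. To measure domain sizes we use the \emph{structure factor} of a profile $u$, by which we mean its spectral measure for the operator $1-P$:
\[
\nu=\sum_k|\hat u(k)|^2\,\delta_{\lambda(k)},\qquad
\lambda(k)=\frac1{2d}\sum_{j=1}^d(1-\cos k_j)\sim\frac{|k|^2}{4d}\quad(k\to0).
\]
This is a measure on $[0,1]$ of mass $\|u\|^2$. Mass near $\lambda$ signals domains of size of order $\lambda^{-1/2}$. We say that a property of $\pi$ holds \emph{typically} if, $\omega$-a.s., its probability under the Gibbs measure of \eqref{ham} tends to $1$ as $\rho,L\to\infty$.

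\subsection{Predicted phase diagram}

If the bonds of the chain are cut, then what remains is a mean-field mixture. It separates into two macroscopic phases beyond the \emph{binodal}
\begin{equation}\label{betac}
\beta_c(p)=\frac{\operatorname{artanh}b}{b}=\frac{1}{2(1-2p)}\log\frac{1-p}{p},\qquad\beta_c(\tfrac12)=1,
\end{equation}
and its excess free energy grows like $(\beta-\beta_c)^2$. The homogeneous state stays locally stable up to the \emph{spinodal} $1/(1-b^2)$, which exceeds $\beta_c(p)$ when $p\ne\frac12$.

For the bonded chain with a quenched sequence, Shakhnovich and Gutin \cite{SG} used replicas to predict a \emph{third order} transition into a periodic structure whose symmetry depends on $p$. Fredrickson and Milner \cite{FM}, Fredrickson, Milner and Leibler \cite{FML}, and Panyukov and Kuchanov \cite{PK} developed the theory for random block sequences. In this theory the period diverges like the inverse square root of the distance to the transition. The role of the composition was examined further in \cite{SGS,AtBE}. Semenov \cite{Sem} argued that the usual fourth order expansion is inadequate for asymmetric compositions, and predicted structures with two length scales (see also \cite{SS}). All of this work rests on truncated Landau expansions in the profile. At finite density, corrections due to fluctuations are expected \cite{DL,HM}.

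The closest rigorous work that we know is by Hu, Khoshnevisan and Wouts \cite{HKW}. They consider a quenched chain with a similar attraction and without excluded volume. Their chain undergoes a first order transition, at which a positive fraction of the monomers collapses onto a single site. In our model incompressibility rules this out.

\subsection{Main results}

\begin{theorem}\label{T1}
The limit in \eqref{fdef} exists $\omega$-a.s.\ and in mean, and is non-random, non-negative and non-decreasing in $\beta$.\\
(i) If $d\geq2$, or if $p=\frac12$, then $f(\beta;p)>0$ if and only if $\beta>\beta_c(p)$.\\
(ii) If $d=1$ and $p<\frac12$, then $\beta_c(p)<\inf\{\beta\colon f(\beta;p)>0\}<\infty$.
\end{theorem}

\begin{theorem}\label{T2}
Let $d\geq1$ and $p=\frac12$. Then, as $\delta\downarrow0$,
\[
f(1+\delta;\tfrac12)=\tfrac1{27}\,\delta^3+O\big(\delta^4\log(1/\delta)\big).
\]
\end{theorem}

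\begin{theorem}\label{T3}
Let $d\geq2$ and $p<\frac12$. Put $\gamma=3$ if $d=2$ and $\gamma=\frac32$ if $d\geq3$. There are $c,C,\delta_0>0$, depending on $d$ and $p$, such that
\[
\exp[-C\delta^{-\gamma}]\leq f(\beta_c(p)+\delta;p)\leq\exp[-c\,\delta^{-\gamma}]\qquad\forall\,\delta\in(0,\delta_0].
\]
\end{theorem}

\begin{theorem}\label{T4}
Write $u=u^\pi$, and let $\nu$ be its structure factor.\\
(i) For all $\beta$, $p$ and $s\in(0,1]$, typically $\nu([0,s])\leq Cs^{1/3}$, where $C$ depends only on $d$.\\
(ii) Let $p=\frac12$ and $\eta>0$. If $\beta=1+\delta$ with $\delta>0$ small enough, then typically
\[
\big|\|u\|^2-\tfrac29\delta^2\big|\leq\eta\delta^2,\qquad
\nu\big(\{\lambda\colon|\lambda-\tfrac13\delta|>\eta\delta\}\big)\leq\eta\delta^2.
\]
(iii) Let $d\geq2$, $p<\frac12$ and $\eta>0$. There is an $M$ with the following property. If $\beta=\beta_c(p)+\delta$ with $\delta>0$ small enough, then typically the set $D=\{u>b\}$ has a volume fraction between $\exp[-M\delta^{-\gamma}]$ and $\exp[-\delta^{-\gamma}/M]$, and
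\[
\|u-2b1_D\|^2\leq\eta\|u\|^2,\qquad\nu\big([\delta^2/M,M\delta^2]\big)\geq(1-\eta)\|u\|^2.
\]
\end{theorem}

Theorem \ref{T4}(i) excludes macroscopic phase separation at every temperature. Theorems \ref{T2} and \ref{T4}(ii) confirm the predicted order and wavelength for the symmetric copolymer, with exact constants. Theorems \ref{T3} and \ref{T4}(iii) show that any asymmetry changes the picture. The transition takes place strictly before the spinodal and is of \emph{infinite order}. The new phase is a very dilute emulsion, whose droplets have $A$-fraction close to $1-p$. Its profile is small because the droplets are rare, while its amplitude stays of order one, so an expansion in the amplitude does not capture it. We are not aware of an earlier prediction of the exponents $\gamma$.

Here is the heuristics behind these exponents. A droplet of radius $R$ gains $\delta R^d$ in the bulk and pays $R^{d-1}$ at its surface, so $R$ must be at least of order $1/\delta$. The droplet has to be filled with atypical stretches of the chain. Suppose that each stretch supplies $T$ monomers. Then such stretches, and hence droplets, have density $e^{-cT}$, and a current $R^d/T$ of stretches must be steered into each droplet and out again. The entropy cost is the square of the current times the electrical resistance around the droplet. For $d\geq3$ the resistance is $R^{2-d}$. For $d=2$ it is the logarithm of the distance between droplets, which is of order $T$. In both cases the cost drops to $R^{d-1}$ when $T\asymp R^\gamma$. For $d=1$ the resistance is exponential in $T$ and the strategy fails. There is a parallel with disordered pinning, where the critical point is shifted for the one-dimensional walk \cite{GLT} and not for the two-dimensional walk \cite{AZ}.

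The proofs start from a variational formula over joint laws of sequence and path with a prescribed sequence marginal. Constraints of this kind are familiar from quenched large deviation theory \cite{Com,BGdH}. For the lower bounds we choose the path first. We then write the sequence along it, and subtract from each letter the part that could be predicted from the earlier letters. This device is borrowed from innovations in filtering \cite{Kai} and from coding with feedback \cite{SF}. For the upper bounds we compare stationarity with the resolvent of $P$, which in the asymmetric case leads to capacity estimates. The use of rare stretches in disordered polymer models is standard (see e.g.\ \cite{GT}).

We do not identify the geometry of the domains, such as the lamellae predicted for $p=\frac12$, and we do not match the constants in Theorem \ref{T3}. No claim is made about a transition at fixed $\rho$.

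\section{Preparations}\label{S2}

Section \ref{S21} states the variational formula, and Sections \ref{S22}--\ref{S23} prove it. Section \ref{S24} gives the inequalities behind all our upper bounds. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $d$ and $p$. We write $\KL$ for relative entropy and $\Ent$ for Shannon entropy.

\subsection{Variational formula for the free energy}\label{S21}

A \emph{piece} of length $\ell$ on $\T_K$, $K\geq3$, is a random sequence $(X_i,\omega_i)_{i=1}^\ell$ such that $X$ is a path, each $X_i$ is uniform on $\T_K$, and the letters $\omega_i$ have joint law $\P$. Its \emph{profile} is $u(x)=\ell^{-1}\sum_iE[\xi_i\mid X_i=x]$. Its \emph{entropy} $h$ is $\ell^{-1}$ times its relative entropy with respect to the \emph{reference law}, under which $X$ is the stationary lazy walk and is independent of $\omega$.

The law $Q$ of a stationary sequence $(X_i,\omega_i)_{i\in\Z}$ is \emph{admissible} if its finite segments are pieces. These have a common profile $u^Q$. Let $\cF_0=\sigma(X_i,\omega_i\colon i\leq0)$. For $u\in[b-1,b+1]$, let $I(u)$ be the relative entropy of the law on $\{\pm1\}$ with mean $u-b$ with respect to the law with mean $-b$. By the chain rule and martingale convergence, the entropy of a long segment tends to $h(Q)=h_1+h_2$, where
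\begin{equation}\label{h12}
h_1=E\,\KL\big(Q(X_1\in\cdot\mid\cF_0)\,\big|\,P(X_0,\cdot)\big),\qquad
h_2=E\,I\big(E[\xi_1\mid\cF_0,X_1]\big).
\end{equation}
Put $G(Q)=\cU(u^Q)-h(Q)$.

\begin{theorem}\label{VF}
(i) The limit in \eqref{fdef} exists $\omega$-a.s.\ and in mean. It equals the supremum of $G(Q)$ over all $K\geq3$ and all admissible $Q$ on $\T_K$.\\
(ii) For every $\gep>0$, typically there is an admissible $Q$ on $\T_L$ with $G(Q)\geq f-\gep$ and $\|u^\pi-u^Q\|_1\leq\gep$.
\end{theorem}

The lower bound comes from the following proposition, which we will also apply directly.

\begin{proposition}\label{piece}
For every $K$ and $\beta$ there is a $C_K$ such that each piece on $\T_K$ of length $\ell\geq C_K$, with profile $u$ and entropy $h$, satisfies
\[
\liminf_{\rho,L\to\infty}\frac1n\E\log Z^\omega_{\rho,L}\geq\cU(u)-h-C_K/\ell.
\]
\end{proposition}

\subsection{Proof of Proposition \ref{piece}}\label{S22}

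For a random path $\pi$ coupled to a word $\omega$ of the same length with law $\P$, define
\[
\cost(\pi)=E[-\log P(\pi)]-\Ent(\pi\mid\omega).
\]
The cost of the piece is $\ell h-d\log K\leq\ell h$. For $\pi$ with values in $\cW_{\rho,L}$ and any function $\Phi$, the Gibbs variational principle gives
\begin{equation}\label{gibbs}
\E\log\sum_{\pi'\in\cW_{\rho,L}}P(\pi')e^{\Phi(\omega,\pi')}\geq E\,\Phi(\omega,\pi)-\cost(\pi),
\end{equation}
with equality when $\pi$ is drawn from the corresponding Gibbs measure. We also use Fano's inequality in the following form. If a path of length $N$ with a fixed starting point is altered on an event of probability $\gep$, then its cost grows by at most $CN\gep+\log2$.

\step1 We first turn the piece into a loop in $\Z^d$. Take $2k$ independent copies of the piece, and read $k$ of them backwards. Starting at the origin, lift the copies to $\Z^d$ one after the other. Before each copy insert $dK$ monomers that lead, by a fixed rule, to a nearest site congruent modulo $K$ to the starting point of the copy. Here and below, inserted monomers carry fresh independent letters.

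The displacements of the $2k$ copies add up to $o(k)$ in probability, because half of them are reversed. Hence, with probability tending to $1$, a further $2kdK$ monomers bring the path back to the origin. On the complementary event use the constant path. The result is a loop $\pi$ of length $N=2k(\ell+2dK)$. Before the last alteration, the paths of the copies can be read off from it. Therefore, for $k$ large and with $\eta=C'_K/\ell$,
\begin{equation}\label{loop}
\begin{gathered}
\cost(\pi)\leq N(h+\eta),\qquad
\Big|\frac{K^d}N\,E\sum_{i}1\{\pi_i\equiv x\}-1\Big|\leq\eta,\\
\Big|\frac{K^d}N\,E\sum_i\xi_i1\{\pi_i\equiv x\}-u(x)\Big|\leq\eta
\end{gathered}
\end{equation}
for all $x\in\T_K$. Fix such a $k$. We may assume $1/N\leq\eta<\frac13$.

\step2 Next we fill $\T_L$, which we identify with the box $[0,L)^d$. Extend $u$ periodically to this box. At each \emph{root} $z\in K\Z^d\cap[N,L-N)^d$ place a \emph{batch} of $\lfloor(1-3\eta)\rho K^d/N\rfloor$ independent loops, run one after the other. By \eqref{loop}, the expected number of visits of all batches to any site is at most $(1-2\eta)\rho$. At sites $x$ at distance more than $2N$ from the boundary, the expected sum of the $\xi_i$ deposited is $\rho(u(x)+O(\eta))$.

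Call a batch bad if its number of visits to some site differs from the mean by more than $\eta\rho/(2N+1)^d$. By the law of large numbers this has probability $o(1)$ as $\rho\to\infty$. Replace the path of each bad batch by a fixed realisation that is not bad. Now every site receives at most $(1-\eta)\rho\leq\rho-2$ visits.

Walk along a Hamiltonian path of the box, inserting each batch at its root. Then walk back, and pause at each site until it has been visited exactly $\rho$ times. This gives $\pi\in\cW_{\rho,L}$. The batches occupy deterministic index intervals, which cover all but a fraction $O(\eta)+o(1)$ of the chain. Consequently $\cost(\pi)\leq n(h+O(\eta)+o(1))$. The law of large numbers also gives $E\|u^\pi-u\|_1=O(\eta)+o(1)$. Since profiles are bounded by $2$, the functional $\cU$ is $2\beta$-Lipschitz for $\|\cdot\|_1$. The claim now follows from \eqref{gibbs}. \qed

\subsection{Proof of Theorem \ref{VF}}\label{S23}

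Let $f^*$ be the supremum of $G$. Applying Proposition \ref{piece} to long segments of admissible laws, we get $\liminf\frac1n\E\log Z^\omega_{\rho,L}\geq f^*$.

There are at most $(\rho+1)^{L^d}=e^{o(n)}$ possible profiles $v$. The paths with $u^\pi=v$ contribute to $Z^\omega_{\rho,L}$ at most
\[
Z_v=\sum_{\pi\in\cW_{\rho,L}}P(\pi)\exp\big[n\,\cU(v)-(2\beta+1)\,n\|u^\pi-v\|_1\big].
\]
Changing one letter changes $\log Z_v$ and $\log Z^\omega_{\rho,L}$ by at most $4\beta+2$. By the bounded differences inequality and the Borel--Cantelli lemma, $\omega$-a.s.\ all these quantities are within $o(n)$ of their means, uniformly in $v$.

Let $(\pi,\omega)$ attain equality in \eqref{gibbs} for $Z_v$. Any two sites are joined by a path that visits each site exactly three times: follow a Hamiltonian path to one of its ends, traverse it completely, go back to the target, and pause where necessary. Join a two-sided sequence of independent copies of $(\pi,\omega)$ by such paths, and shift the origin of time uniformly over a period. The resulting law $Q_v$ is admissible on $\T_L$, and $\|u^{Q_v}-Eu^\pi\|_1\leq C/\rho$. Conditioning on the shift can only lower the entropy of the path given the letters, so $h(Q_v)\leq\cost(\pi)/n+C/\rho$. By Jensen's inequality and the Lipschitz property of $\cU$,
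\[
\frac1n\E\log Z_v\leq G(Q_v)-\|u^{Q_v}-v\|_1+O(1/\rho).
\]
Summing over $v$ gives (i). The profiles $v$ with $G(Q_v)-\|u^{Q_v}-v\|_1<f^*-\gep$ have total Gibbs probability at most $e^{-\gep n+o(n)}$. Since $G(Q_v)\leq f^*$, this gives (ii). \qed

\subsection{Two entropy inequalities}\label{S24}

Let $\cE(F)=\la F,(1-P)F\ra$ and $|\nabla F|(x)=\max_{y\sim x}|F(y)-F(x)|$. Note that $\la|\nabla F|^2\ra\leq8d\,\cE(F)$ and that $0\leq P\leq1$ as an operator. Given an admissible $Q$, we write
\[
u=u^Q,\qquad m=\|u\|^2,\qquad\zeta=E[\xi_1\mid\cF_0,X_1]-u(X_1),
\]
and $\nu$ for the structure factor of $u$.

\begin{lemma}\label{basic}
Let $\delta=\beta-\beta_c(p)$. Every admissible $Q$ satisfies
\[
G(Q)\leq\tfrac12\delta m-\tfrac12\beta\,\cE(u)-\tfrac1{12}\|u(u-2b)\|^2-h_1-\tfrac12E\zeta^2.
\]
\end{lemma}

\begin{proof}
Since $I''\geq1$ and $E[\zeta\mid X_1]=0$, Jensen's inequality gives $h_2\geq\la I(u)\ra+\frac12E\zeta^2$. It remains to show that
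\begin{equation}\label{KS}
I(u)\geq\tfrac12\beta_cu^2+\tfrac1{12}u^2(u-2b)^2,
\end{equation}
which is a form of the Kearns--Saul inequality \cite{KS}. Let $j(s)=\sum_{k\geq1}s^k/(2k(2k-1))$, so that $j(z^2)$ is the relative entropy of the law with mean $z$ with respect to a fair coin. Then $j'(b^2)=\frac12\beta_c$ and, with $z=u-b$,
\[
I(u)-\tfrac12\beta_cu^2=j(z^2)-j(b^2)-j'(b^2)(z^2-b^2).
\]
Now use $j''\geq\frac16$ and $z^2-b^2=u(u-2b)$.
\end{proof}

The last display also shows that $I(2b)=2b^2\beta_c$.

\begin{lemma}\label{drift}
For a function $F$ on the torus put $\Delta_F=F(X_1)-PF(X_0)$. For every bounded $\cF_0$-measurable $V$,
\[
|E[V\Delta_F]|\leq\sqrt{2h_1}\;E\big[V^2|\nabla F|^2(X_0)\big]^{1/2}.
\]
\end{lemma}

\begin{proof}
By Pinsker's inequality, $E[\Delta_F\mid\cF_0]^2$ is at most $2|\nabla F|^2(X_0)$ times the relative entropy that appears in the definition of $h_1$. Apply the Cauchy--Schwarz inequality.
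\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S3}

In this section $b=0$, $\xi=\omega$ and $\beta=1+\delta$ with $\delta$ small. Section \ref{S31} gives the lower bound. Section \ref{S32} gives the upper bound, in a form that also constrains the structure factor.

\subsection{Lower bound}\label{S31}

\noindent{\bf Step 1.} Choose $K$ such that $\lambda=\frac1{2d}(1-\cos\frac{2\pi}K)=\frac13\delta+O(\delta^{3/2})$. Put
\[
a=\tfrac29\delta^2,\qquad g(x)=\sqrt{2a}\,\cos(2\pi x_1/K),\qquad g_2(x)=\cos(4\pi x_1/K).
\]
Then $g^2=a(1+g_2)$ and $Pg=(1-\lambda)g$. Also $g_2$ is an eigenfunction of $P$, with eigenvalue in $[0,1-\lambda]$.

Let $X$ be the stationary lazy walk on $\T_K$. We generate the letters recursively. Write $\cG_i=\sigma(\omega_1,\dots,\omega_{i-1})$ and $\widehat F_i=E[F(X_i)\mid\cG_i]$. Given $X$ and $\cG_i$, draw $\omega_i\in\{\pm1\}$ with mean $g(X_i)-\widehat g_i$. Then $E[\omega_i\mid\cG_i]=0$, so $\omega$ has law $\P$, and the first $\ell$ terms form a piece.

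\step2 Bayes' formula gives
\[
E[F(X_i)\mid\cG_{i+1}]=\widehat F_i+\omega_i\,{\rm Cov}_i(F,g),
\]
where ${\rm Cov}_i$ is the covariance under the law of $X_i$ given $\cG_i$. Let $F$ be $g$ or $g_2$, with eigenvalue $\mu$. Then $\widehat F_1=0$ and $\widehat F_{i+1}=\mu(\widehat F_i+\omega_i{\rm Cov}_i(F,g))$. The two terms are orthogonal, so
\[
\sup_iE\widehat F_i^2\leq\frac{\mu^2}{1-\mu^2}\sup_iE\,{\rm Cov}_i(F,g)^2\leq\frac1{2\lambda}\sup_iE\,{\rm Cov}_i(F,g)^2 .
\]
For $F=g_2$ the right-hand side is $O(a/\lambda)=O(\delta)$. For $F=g$ we use that $0\leq{\rm Cov}_i(g,g)\leq a(1+(\widehat{g_2})_i)$ and that $(\widehat{g_2})_i$ is centred. This gives
\[
\Xi:=\frac1\ell\sum_{i=1}^\ell E\,\widehat g_i^{\,2}\leq\frac{a^2}{2\lambda}+O(\delta^4),
\]
uniformly in $\ell$.

\step3 Since $I(z)=\frac12z^2+O(z^4)$, the entropy of the piece is
\[
h=\frac1\ell\sum_iE\,I\big(g(X_i)-\widehat g_i\big)=\tfrac12(a-\Xi)+O(\delta^4).
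\]
Its profile satisfies $\la u,g\ra=a-\Xi$. As $P\geq0$, it follows that $\la u,Pu\ra\geq(1-\lambda)(a-\Xi)^2/a\geq(1-\lambda)(a-2\Xi)$. Therefore
\[
\cU(u)-h\geq\tfrac12(\delta-\lambda)a-\tfrac12\Xi-O(\delta^4)\geq\tfrac12(\delta-\lambda)a-\frac{a^2}{4\lambda}-O(\delta^4).
\]
As a function of $\lambda$, the main term is stationary at $\frac13\delta$, where it equals $\frac1{27}\delta^3$. So the rounding of $K$ costs only $O(\delta^4)$. Letting $\ell\to\infty$ in Proposition \ref{piece}, we get $f\geq\frac1{27}\delta^3-O(\delta^4)$.

\subsection{Upper bound}\label{S32}

By Theorem \ref{VF}, the next proposition completes the proof of Theorem \ref{T2}.

\begin{proposition}\label{sym}
Let $Q$ be admissible with $G(Q)>0$, and put $\Sigma=\int(\lambda+\frac13\delta)^{-1}\nu(d\lambda)$. Then
\[
G(Q)\leq\frac{\delta^3}{27}-\int\frac{(\lambda-\frac13\delta)^2}{2(\lambda+\frac13\delta)}\,\nu(d\lambda)-\frac\delta3\Big(\Sigma-\frac\delta3\Big)^2+C\delta^4\log\frac1\delta.
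\]
\end{proposition}

\begin{proof}
If the path were free and the letters were drawn independently according to $u$, then the letters would be correlated along the chain. We bound from below the entropy needed to remove these correlations.

\step1 Put $\theta=1-\frac13\delta$, $V_i=\sum_{s\geq0}\theta^s\omega_{i-s}$ and $F=(1-\theta P)^{-1}u$. Stationarity and $V_1=\theta V_0+\omega_1$ give
\[
E[V_0F(X_0)]=\theta E[V_0F(X_1)]+\la u,F\ra,
\]
which is the same as $E[V_0u(X_0)]=\la u,F\ra+\theta E[V_0\Delta_F]$. In the same way $E[V_0u(X_0)]=m+\theta E[V_0u(X_1)]$. Since the letters are independent, $0=E[V_0\omega_1]=E[V_0(u(X_1)+\zeta)]$. Combining these identities with $F-u=\theta PF$, we find
\begin{equation}\label{ident}
\Sigma':=\la u,PF\ra=\int\frac{1-\lambda}{1-\theta+\theta\lambda}\,\nu(d\lambda)=-E[V_0\zeta]-E[V_0\Delta_F].
\end{equation}

\step2 We have $EV_0^2=(1-\theta^2)^{-1}$, $|V_0|\leq3/\delta$ and $|F|\leq3/\delta$. Moreover,
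\[
\cE(F)=\int\frac{\lambda}{(1-\theta+\theta\lambda)^2}\,\nu(d\lambda)\leq\frac{Cm}\delta.
\]
By Hoeffding's inequality, $V_0^2\leq10\log(1/\delta)\,EV_0^2$ outside an event of probability at most $2\delta^5$. Hence $E[V_0^2|\nabla F|^2(X_0)]\leq\kappa\,EV_0^2$ with $\kappa=C(m/\delta)\log(1/\delta)+C\delta^2$. Applying Lemma \ref{drift} and the Cauchy--Schwarz inequality to \eqref{ident}, we obtain
\begin{equation}\label{pen}
2h_1+E\zeta^2\geq\frac{1-\theta^2}{1+\kappa}\,(\Sigma')^2.
\end{equation}

\step3 Since $G(Q)>0$, Lemma \ref{basic} gives $m>0$, $\cE(u)\leq\delta m$ and $2h_1+E\zeta^2\leq\delta m$. So at least half of the mass of $\nu$ lies in $[0,2\delta]$, and $\Sigma'\geq cm/\delta$. Now \eqref{pen} yields
\[
m\leq C\delta^2(1+\kappa)\leq C\delta^2+Cm\,\delta\log(1/\delta).
\]
Thus $m=O(\delta^2)$, $\kappa=O(\delta\log(1/\delta))$ and $\Sigma=O(\delta)$. Also $\Sigma'\geq\max(\Sigma-m,0)$. Inserting \eqref{pen} into Lemma \ref{basic}, we arrive at
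\[
G(Q)\leq\int\tfrac12(\delta-\lambda)\,\nu(d\lambda)-\tfrac13\delta\,\Sigma^2+C\delta^4\log(1/\delta).
\]
The claim follows from the identities
\[
\tfrac13\delta\,\Sigma^2=\tfrac29\delta^2\Sigma-\tfrac1{27}\delta^3+\tfrac13\delta\big(\Sigma-\tfrac13\delta\big)^2,\qquad
\frac{\delta-\lambda}2-\frac{\frac29\delta^2}{\lambda+\frac13\delta}=-\frac{(\lambda-\frac13\delta)^2}{2(\lambda+\frac13\delta)}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S4}

From now on $b\in(0,1)$ and $\beta=\beta_c(p)+\delta$ with $\delta$ small. Section \ref{S41} shows that large $A$-rich regions are either rare or costly, and Section \ref{S42} deduces the upper bound. Section \ref{S43} builds a path that spends only a short time in a droplet before leaving it for a very long time. Section \ref{S44} writes the letters along this path and proves the lower bound.

\subsection{Return times to $A$-rich regions}\label{S41}

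An admissible law on $\T_K$ lifts to $\T_{rK}$: choose one of the $r^d$ lifts of the trajectory uniformly at random. The profile is extended periodically, and $G$, $h_1$ and $\nu$ do not change. Given $r$, we may therefore assume that the torus is tiled by cubes of side $r$. We call them \emph{$r$-boxes}, and write $\Pi_r$ for the operator that averages over them.

\begin{proposition}\label{rare}
For every $a\in(0,1]$ there are $c,r_0>0$ such that the following holds. Let $Q$ be admissible and $r\geq r_0$. Let $B$ be a union of $r$-boxes with volume fraction $\psi>0$. Suppose that the mean of $u$ over $B$ is at least $a$, and that $h_1\leq\kappa\psi$ with $\kappa\leq1$. Then $d\geq2$ and, with $\Theta=\log(r/\psi)$,
\[
c\leq\begin{cases}r^{-2}\log\Theta+r^{-1}\sqrt{\kappa\Theta},&d=2,\\[2pt]
(r^{-2}+r^{-1}\sqrt\kappa)\,\Theta,&d\geq3.\end{cases}
\]
\end{proposition}

\begin{proof}
Let $\Gamma_i=\min\{t\geq1\colon X_{i+t}\in B\}$ and $\Gamma=\Gamma_0$. Write $Q_B$ and $E_B$ for conditioning on $X_0\in B$. By Kac's lemma, $E_B\Gamma\leq1/\psi$.

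\step1 The times spent in $B$ select a biased subsequence of an i.i.d.\ sequence, so they cannot be too predictable. More precisely, we claim that
\begin{equation}\label{loggap}
E_B\log\Gamma\geq c(a)>0.
\end{equation}
Put $\gep=a^2/8$. Define a probability distribution by $q(1)=1-\gep$ and $q(t)=\gep/(t(t-1))$ for $t\geq2$. Let
\[
M_N=\prod_{1\leq i\leq N\colon X_i\in B}q(\Gamma_i)\,e^{a\xi_i-a^2/2}.
\]
Bound $M_N$ by the sum of the same product over all possible values of the first visit time in $[1,N]$ and of the successive gaps. This sum depends on $\omega$ only. Since $\E e^{a\xi_1}\leq e^{a^2/2}$, its mean is at most $N+1$. By stationarity and Jensen's inequality,
\[
N\psi\big(E_B\log q(\Gamma)+aE_B\xi_0-\tfrac12a^2\big)=E\log M_N\leq\log(N+1).
\]
As $E_B\xi_0\geq a$, letting $N\to\infty$ gives $E_B[-\log q(\Gamma)]\geq\frac12a^2$. Finally, $-\log q(t)\leq\frac14a^2+C(a)\log t$ for all $t\geq1$, and \eqref{loggap} follows.

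\step2 We bound the frequency of long gaps by a capacity. For an integer $t\geq2$ put $\theta=1-1/t$ and
\[
\capa_t=\min\big\{\la F,(1-\theta P)F\ra\colon F=1\text{ on }B\big\}.
\]
The quadratic form equals $\theta\cE(F)+\|F\|^2/t$. The minimiser $F$ satisfies $(1-\theta P)F=0$ off $B$, so that $\capa_t=\la1_B,(1-\theta P)F\ra$. Also $\cE(F)\leq2\capa_t$.

Let $V_i=\theta^s$ if the last visit to $B$ up to time $i$ took place at time $i-s$, and $V_i=0$ if there was none. Since $F=1$ on $B$, we always have $V_1(1-F(X_1))=\theta V_0(1-F(X_1))$. Take expectations and use stationarity, to get
\[
(1-\theta)EV_0=E\big[V_0\,(F-\theta PF)(X_0)\big]-\theta E[V_0\Delta_F]=\capa_t-\theta E[V_0\Delta_F].
\]
On the other hand,
\[
(1-\theta)EV_0=(1-\theta)\sum_{s\geq0}\theta^s\,\psi\,Q_B(\Gamma>s)\geq\tfrac12\psi\,Q_B(\Gamma>t).
\]
Lemma \ref{drift} therefore gives
\begin{equation}\label{gapcap}
Q_B(\Gamma>t)\leq C\Big(\frac{\capa_t}\psi+\sqrt{\kappa\,\frac{\capa_t}\psi}\,\Big).
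\end{equation}

\step3 Let $t\geq r^4$. For a single $r$-box in $\Z^d$ there is a finitely supported $F_0\colon\Z^d\to[0,1]$, equal to $1$ on the box, with
\[
\sum_x\big(|\nabla F_0|^2+t^{-1}F_0^2\big)(x)\leq Ce_t,\qquad
e_t=\begin{cases}t^{-1/2},&d=1,\\1/\log t,&d=2,\\r^{d-2},&d\geq3.\end{cases}
\]
For $d=1$ and $d\geq3$ take a linear cutoff over distance $\sqrt t$ and $r$, respectively. For $d=2$ take a logarithmic cutoff between the radii $r$ and $t^{1/3}$. The maximum of these functions over all boxes in the periodic extension of $B$ is a test function on the torus. Its square and its squared gradient are bounded by the corresponding sums over boxes. Hence $\capa_t\leq C\psi\,e_t/r^d$.

\step4 We have $E_B\log_2\Gamma\leq\sum_{s\geq0}Q_B(\Gamma>2^s)$. Under $Q_B$ the point $X_0$ is uniform on $B$, and $\Gamma>1$ forces it to lie on the boundary of its box. So the terms with $2^s<r^4$ contribute at most $Cr^{-1}\log r$. By Kac's lemma and Markov's inequality, the terms with $2^s>r/\psi$ contribute at most $2/r$. For $r$ large, \eqref{loggap} shows that the remaining terms add up to at least $\frac12c(a)$. They have $2^s\geq r^4$ and $s\leq2\Theta$, and we bound them by \eqref{gapcap} and Step 3. For $d=1$ their sum is $O(r^{-3/2})$, which is a contradiction. For $d=2$ the $s$-th term is $O(r^{-2}s^{-1}+r^{-1}\sqrt{\kappa/s})$. For $d\geq3$ it is $O(r^{-2}+r^{-1}\sqrt\kappa)$. Summation over $s$ gives the claim.
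\end{proof}

\subsection{Upper bound}\label{S42}

Let $Q$ be admissible with $G(Q)>0$. Put $D=\{u>b\}$, $\phi=\la1_D\ra$ and $\chi=2b1_D$. Pointwise we have $|u-\chi|\leq|u(u-2b)|/b$. Lemma \ref{basic} and the bound $\cE(\chi)\leq2\cE(u)+2\|u-\chi\|^2$ therefore give
\begin{equation}\label{apriori}
G(Q)\leq\tfrac12\delta m,\qquad h_1+\|u-\chi\|^2+\cE(\chi)\leq C\delta m,\qquad4b^2\phi=m\,\big(1+O(\sqrt\delta)\big).
\end{equation}

\begin{lemma}\label{scale}
For all $\eta,c_0\in(0,1]$ there are $c,\delta_0>0$ such that the following holds for $\delta\leq\delta_0$ and $r\geq c_0/\delta$. If $G(Q)>0$ and $\|\Pi_ru\|^2\geq\eta m$, then $d\geq2$ and $\log(1/m)\geq c\,(r\delta)\,\delta^{-\gamma}$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\eta$ and $c_0$. By \eqref{apriori}, $\|\Pi_r1_D\|^2\geq\frac13\eta\phi$ for $\delta$ small. Let $B=\{\Pi_r1_D\geq\frac16\eta\}$, with volume fraction $\psi$. Since $\|\Pi_r1_D\|^2\leq\psi+\frac16\eta\phi$, we have $\psi\geq\frac16\eta\phi\geq cm$. The mean of $u$ over $B$ is at least $\frac13b\eta-\|u-\chi\|/\sqrt\psi\geq\frac14b\eta$. So Proposition \ref{rare} applies with $a=\frac14b\eta$ and $\kappa=C\delta$.

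For $d\geq3$ it gives $\Theta\geq cr\delta^{-1/2}$. For $d=2$ it gives $\Theta\geq\min(e^{cr^2},cr^2/\delta)\geq cr\delta^{-2}$. The claim follows because $\log(1/m)\geq\Theta-\log r-C$.
\end{proof}

Because $\chi$ takes only two values, the $L^1$ Poincar\'e inequality on $r$-boxes gives
\[
\|\chi-\Pi_r\chi\|^2\leq2b\,\|\chi-\Pi_r\chi\|_1\leq Cr\la|\nabla\chi|\ra\leq Cr\,\cE(\chi).
\]
By \eqref{apriori}, $\|u-\Pi_ru\|^2\leq Cr\delta m$. Take $r=\lceil c_0/\delta\rceil$ with $c_0$ small. Then $\|\Pi_ru\|^2\geq\frac12m$, and Lemma \ref{scale} gives $G(Q)\leq m\leq\exp[-c\,\delta^{-\gamma}]$. This is the upper bound in Theorem \ref{T3}. For $d=1$ the same argument shows that no admissible law has $G(Q)>0$, so that
\begin{equation}\label{d1}
f(\beta_c(p)+\delta;p)=0\qquad\text{for $d=1$, $p<\tfrac12$ and $\delta$ small.}
\end{equation}

\subsection{Steering the path through a droplet}\label{S43}

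Let $d\geq2$ and $\Lambda=4/(1-b)$. In the next proposition $Y_i=1$ marks the monomers that will be given a bias towards type $A$.

\begin{proposition}\label{chain}
For every large integer $R$ there are integers $T,t_0,K$ with $\log K\leq CR^\gamma$, a cube $D\subset\T_K$ of side $R$ and volume fraction $\phi$, and a stationary finite Markov chain $S_i=(X_i,J_i)$, $i\in\Z$, such that $X$ is a path and $X_0$ is uniform on $\T_K$. In addition, there are indicators $Y_i\leq1_D(X_i)$, given by a fixed function of $(S_i,S_{i-1},\dots)$, such that:
\begin{itemize}
\item[(a)] $E\,\KL\big(\Pr(X_1\in\cdot\mid S_0)\,\big|\,P(X_0,\cdot)\big)\leq C\phi/R$;
\item[(b)] $\Pr(X_0\in D,\,Y_0=0)\leq C\phi/R$;
\item[(c)] any $t_0$ consecutive $Y_i$ add up to at most $T$;
\item[(d)] $\Pr(X_{t_0}\in D\mid S_0)\leq\Lambda^{-2T}/R$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $D=[R,2R)^d$, $T=\lceil C_1R^\gamma\rceil$, $t_0=\lceil\Lambda^{10T}\rceil$ and $K=t_0^2$. The constant $C_1\geq1$ is chosen in Step 3.

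\step1 We first define a potential. For $z\in\mathbb R^d$ let
\[
\Phi(z)=-\tfrac12\log(1+|z|^2)\quad(d=2),\qquad\Phi(z)=(1+|z|^2)^{1-d/2}\quad(d\geq3).
\]
The Laplacian of $\Phi$ is a negative multiple of $(1+|z|^2)^{-1-d/2}$. The fourth derivatives of $\Phi$ are bounded by a multiple of the same function. Let $\Phi_*$ be the value of $\Phi$ at radius $K/4R$, and define on $\T_K$
\[
U(x)=R^{2-\gamma}\big(\Phi(x/R)-\Phi_*\big)^+,\qquad\sigma=(1-P)U.
\]
For $R$ large, Taylor's formula gives $\sigma>0$ on $\{|x|\leq K/4-1\}$. Elsewhere $|\sigma|\leq|\nabla U|\leq1/K$. Altogether,
\begin{equation}\label{U}
\begin{gathered}
|\nabla U|(x)\leq CR^{1-\gamma}(1+|x|/R)^{1-d},\qquad\sigma^-\leq1/K,\\
\sigma\geq cR^{-\gamma}\quad\text{and}\quad|\nabla U|\geq cR^{1-\gamma}\quad\text{on }D.
\end{gathered}
\end{equation}

\step2 Next we define the chain. Let $k=R$ if $d=2$, and $k=2$ if $d\geq3$. The states are pairs $(x,j)$, where the \emph{layer} $j$ ranges over $\{1,\dots,k\}$ if $x\in D$ and over $\{1,k\}$ otherwise. Give $(x,j)$ the weight $w(x)$, equal to $1/k$ on $D$ and to $\frac12$ off $D$. We specify the \emph{flux} of each transition, that is, its probability times the weight of its initial state.
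\begin{itemize}
\item[--] If $y\sim x$ and both states exist, then the flux from $(x,j)$ to $(y,j)$ is
\[
P(x,y)\big[\min\{w(x),w(y)\}+\tfrac12s_j\,(U(y)-U(x))\big],
\]
where $s_1=1$, $s_k=-1$, and $s_j=0$ otherwise.
\item[--] The flux from $(x,j)$, $j<k$, to the next layer present at $x$ is $\sigma^+(x)$.
\item[--] The flux from $(x,k)$ to $(x,1)$ is $\sigma^-(x)$. We call this transition a \emph{restart}.
\end{itemize}
With the remaining probability the chain stays put. So it drifts towards the origin in layer $1$ and away from it in layer $k$. We have $k|\sigma|\leq k|\nabla U|\leq CR^{-1/2}$. Hence the fluxes are non-negative and the holding probability is at least $\frac14$. At each step a restart has probability at most $2/K$.

The net flux from $(x,j)$ to its neighbours in the same layer is $-s_j\sigma(x)$. The changes of layer balance this exactly. Thus $K^{-d}w$ is invariant, and under this law $X_0$ is uniform.

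The relative entropy in (a) is always at most $\log(4d)$. We use this bound at the $O(R^{d-1})$ sites adjacent to an edge between $D$ and its complement. At all other sites the relative entropy is at most $Cs_j^2|\nabla U|^2/w^2$. So $K^d$ times the left-hand side of (a) is at most $CR^{d-1}+C\sum_x|\nabla U|^2/w$. By \eqref{U}, the sum is $O(R^{d-1})$ for $d\geq3$, and $O(R^{-1}+R^{-2}\log K)=O(R)$ for $d=2$. This proves (a).

\step3 Let $\cA=D\times\{1,\dots,k-1\}$ if $d=2$, and $\cA=D\times\{1,2\}$ if $d\geq3$. We claim that, for $C_1$ large and from any initial state,
\begin{equation}\label{visits}
\Pr(\text{more than $T$ visits to $\cA$ before the first restart})\leq C/R.
\end{equation}

\medskip\noindent[Case $d=2$.] At each visit to $\cA$ the layer goes up with probability $k\sigma\geq cR^{-2}$. Before a restart it can go up fewer than $R$ times. So the probability in \eqref{visits} is at most the probability that a binomial variable with parameters $T$ and $cR^{-2}$ is less than $R$. If $cC_1\geq2$, then Chebyshev's inequality bounds this by $2/R$.

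\medskip\noindent[Case $d\geq3$.] Here $0\leq U\leq R^{1/2}$. Put $\Psi(x,1)=3R^{1/2}-U(x)$ and $\Psi(x,2)=U(x)$, and let
\[
v(x)=\sum_yP(x,y)\,(U(y)-U(x))^2.
\]
Kill the chain at the first restart, and consider the expected relative change of $e^{\Psi/2}$ in one step from $(x,j)$. For small $z$ we have $(1+z)(e^{-z/2}-1)\leq-\frac12z-\frac14z^2$. Taking $z=s_j(U(y)-U(x))$, we see that moves within the layer contribute at most $\frac12s_j\sigma(x)-\frac14v(x)$. In layer $1$, a change of layer has probability $2\sigma^+(x)$ and lowers $\Psi$ by at least $R^{1/2}$, so it contributes at most $-\sigma^+(x)$. In layer $2$, killing contributes $-2\sigma^-(x)$. In both layers the total is at most $-\frac14v(x)$. Therefore
\[
\exp\Big[\tfrac12\Psi(S_i)+\tfrac14\sum_{0\leq l<i}v(X_l)\Big]\,1\{\text{no restart up to time }i\}
\]
is a supermartingale. By \eqref{U}, $v\geq c/R$ on $D$. The maximal inequality bounds the probability in \eqref{visits} by $\exp[\frac32R^{1/2}-cT/R]$, which is at most $\exp[-R^{1/2}]$ for $C_1$ large.

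\step4 Let $Y_i=1$ if $S_i\in\cA$ and the chain visits $\cA$ at most $T$ times during $(i-t_0,i]$. Property (c) follows by looking at the last index with $Y_i=1$ in a given window. The event $\{S_0\in\cA,Y_0=0\}$ says that $S_0\in\cA$ and that the $T$-th previous visit took place less than $t_0$ steps ago. Sum over the time of that visit and use stationarity. This shows that the event has the same probability as the event that $S_0\in\cA$ and the $T$-th next visit takes place before time $t_0$. By \eqref{visits}, this probability is at most $\phi\,(C/R+2t_0/K)$. Since also $\Pr(X_0\in D,S_0\notin\cA)\leq\phi/R$, we get (b).

\step5 For (d) we use a crude version of Nash's argument \cite{Nash}. Fix the initial state, and let $g_t$ be the density of the law of $S_t$ with respect to $w$. Then $g_{t+1}=\mathsf P^*g_t$, where $\mathsf P^*$ is the kernel of the reversed chain. Hence $\max g_t$ is non-increasing, and
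\[
\sum_sw\,g_t^2-\sum_sw\,g_{t+1}^2=\sum_sw(s)\,{\rm Var}_{\mathsf P^*(s,\cdot)}(g_t).
\]
Call two states \emph{linked} if they are neighbours in one layer, or lie in consecutive layers at one site of $D$. Between linked states there is a flux of at least $cR^{-3}$ in some direction. As the holding probability is at least $\frac14$, the right-hand side above is at least $cR^{-3}(g_t(s)-g_t(s'))^2$ for every linked pair. Now $\sum w\,g_0^2\leq R$. So there is a $t\leq t_0$ at which all these differences are at most $CR^2t_0^{-1/2}$.

From any state, at most $k$ links lead to layer $1$ or $k$. From there we can follow a straight line through $\lfloor t_0^{1/4}\rfloor$ distinct sites. Since $\sum w\,g_t=1$, at one of them $g_t\leq CRt_0^{-1/4}$. Consequently $\max g_{t_0}\leq\max g_t\leq CR^3t_0^{-1/4}$, and
\[
\Pr(X_{t_0}\in D\mid S_0)\leq CR^{d+3}\Lambda^{-5T/2}\leq\Lambda^{-2T}/R.\qedhere
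\]
\end{proof}

\subsection{Lower bound}\label{S44}

\noindent{\bf Step 1.} Take $S$ and $Y$ from Proposition \ref{chain}. As in Section \ref{S31}, we generate $\omega_1,\omega_2,\dots$ recursively. Put
\[
q_i=\Pr(Y_i=1\mid\omega_1,\dots,\omega_{i-1}).
\]
Given $S$ and the earlier letters, draw $\omega_i$ in such a way that $\xi_i$ has mean $2b(Y_i-q_i)$. We show by induction that
\begin{equation}\label{q}
q_i\leq1/R.
\end{equation}
For $R$ large, \eqref{q} ensures that the $i$-th draw is well defined, and that it gives each letter a probability of at least $\frac14(1-b)=1/\Lambda$.

Assume \eqref{q} for all indices less than $i$, and fix $\omega_1,\dots,\omega_{i-1}$. This fixes $q_1,\dots,q_{i-1}$. By Bayes' formula, the conditional law of $S$ has a density proportional to $\prod_{1\leq l<i}z_l^{Y_l}$, for certain numbers $z_l\in[\Lambda^{-1},\Lambda]$. Condition in addition on $(S_l)_{l\leq i-t_0}$. The factors with $l\leq i-t_0$ become constant. By (c), the product of the others lies in $[\Lambda^{-T},\Lambda^T]$. By (d), the event $\{Y_i=1\}$ then has conditional probability at most $\Lambda^{2T}\Lambda^{-2T}/R$. Averaging over $(S_l)_{l\leq i-t_0}$ gives \eqref{q}.

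By construction $E[\xi_i\mid\omega_1,\dots,\omega_{i-1}]=0$. So $\omega$ has law $\P$, and $(X_i,\omega_i)_{i=1}^\ell$ is a piece.

\step2 We estimate the entropy of this piece by the chain rule. By convexity, each term can only grow if we also condition on the past of $S$. The steps of the path then contribute at most $C\phi/R$ each, by (a). The $i$-th letter contributes at most $E\,I(2b(Y_i-q_i))$. The integrand is at most $I(2b)=2b^2\beta_c$ if $Y_i=1$, and at most $Cq_i^2\leq Cq_i/R$ if $Y_i=0$. Since $Eq_i=EY_i\leq\phi$, we get
\[
h\leq2b^2\beta_c\,\phi+C\phi/R.
\]

Let $\chi=2b1_D$. By (b) and \eqref{q}, the profile has the form $u=\chi-u_1-u_2$ with $\|u_1\|_1\leq C\phi/R$ and $\sup|u_2|\leq C/R$. Hence $|\la u-\chi,P\chi\ra|\leq C\phi/R$. Since $P\geq0$ and $\cE(\chi)\leq C\phi/R$, it follows that
\[
\la u,Pu\ra\geq\la\chi,P\chi\ra+2\la u-\chi,P\chi\ra\geq4b^2\phi-C\phi/R.
\]
These bounds are uniform in $\ell$, so Proposition \ref{piece} gives
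\[
f(\beta_c+\delta;p)\geq\phi\,(2b^2\delta-C/R).
\]
Take $R=\lceil C/(b^2\delta)\rceil$. Then $f\geq b^2\delta\phi$, and $\phi\geq K^{-d}\geq\exp[-C\delta^{-\gamma}]$. This completes the proof of Theorem \ref{T3}. \qed

\section{Proof of Theorems \ref{T1} and \ref{T4}}\label{S5}

Section \ref{S51} collects the bounds on the critical point. Section \ref{S52} extracts the domain size from the estimates in Sections \ref{S32} and \ref{S42}.

\subsection{The critical curve}\label{S51}

Existence of the limit is Theorem \ref{VF}(i). The reference law is admissible and has $G=0$, so $f\geq0$. Since $P\geq0$, $f$ is non-decreasing in $\beta$. Lemma \ref{basic} gives $f=0$ for $\beta\leq\beta_c(p)$. Part (i) of Theorem \ref{T1} now follows from Theorems \ref{T2} and \ref{T3}.

The first inequality in part (ii) is \eqref{d1}. For the second, note that for $d=1$ every sequence in $\T_3$ is a path, and that $P$ is positive definite on $\T_3$. Let the pairs $(X_i,\omega_i)$ be i.i.d., with the required marginals and with $X_0$ and $\omega_0$ dependent. This law is admissible and has $\la u,Pu\ra>0$, so $G>0$ for $\beta$ large. \qed

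\subsection{The size of the domains}\label{S52}

For any set $F\subset[0,1]$, the quantity $\nu(F)^{1/2}$ is the norm of an orthogonal projection of $u$. Also, $\|u-2b1_{\{u>b\}}\|$ is the distance from $u$ to the $\{0,2b\}$-valued functions. Both are therefore $1$-Lipschitz in $u$. In Theorem \ref{VF}(ii) we may choose $\gep$ after $\beta$ and $s$ have been fixed. So it suffices to prove the assertions for the profile of an admissible $Q$ with $G(Q)\geq f-\gep$, where $\gep$ is as small as we like.

\medskip\noindent(i) Let $F$ be the spectral projection of $u$ onto $[0,s]$. Since each $X_i$ is uniform, $F(X_i)-F(X_0)$ has $L^2$-norm at most $i\la|\nabla F|^2\ra^{1/2}\leq Ci\sqrt s\,\|F\|$. Hence
\[
\|F\|^2=\la u,F\ra=\frac1t\sum_{i=1}^tE[\xi_iF(X_i)]\leq\big(t^{-1/2}+Ct\sqrt s\big)\,\|F\|.
\]
The choice $t=\lceil s^{-1/3}\rceil$ gives $\nu([0,s])=\|F\|^2\leq Cs^{1/3}$.

\medskip\noindent(ii) Take $\gep\leq\delta^4$. By Theorem \ref{T2}, the two subtracted terms in Proposition \ref{sym} are $o(\delta^3)$. The first shows that, for every $\eta>0$, the mass of $\nu$ on $\{|\lambda-\frac13\delta|>\eta\delta\}$ is $o(\delta^2)$. The second shows that $\Sigma=\frac13\delta+o(\delta)$. Together they give $m=\frac29\delta^2+o(\delta^2)$.

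\medskip\noindent(iii) Take $\gep\leq\frac12f$. By \eqref{apriori}, Section \ref{S42} and the lower bound in Theorem \ref{T3},
\begin{equation}\label{mbounds}
\exp[-C\delta^{-\gamma}]\leq m\leq\exp[-c\,\delta^{-\gamma}].
\end{equation}
With \eqref{apriori}, this gives both assertions about $D$. It remains to locate the mass of $\nu$.

Since $\chi$ takes two values, $\|\chi(\cdot+y)-\chi\|^2\leq C|y|\,\cE(\chi)$ for all $y\in\Z^d$. Averaging over the displacement of the lazy walk in $t$ steps, we get $\la\chi,(1-P^t)\chi\ra\leq C\sqrt t\,\cE(\chi)$. By \eqref{apriori}, $\la u,(1-P^t)u\ra\leq C\sqrt t\,\delta m$. The choice $t=\lceil1/(M\delta^2)\rceil$ yields
\[
\nu([M\delta^2,1])\leq C(M^{-1/2}+\delta)\,m,
\]
which is at most $\eta m$ for $M$ large and $\delta$ small.

Now let $F$ be the spectral projection of $u$ onto $[0,\delta^2/M]$, and suppose that $\|F\|^2\geq\eta m$. Put $r=\lceil M^{1/4}/\delta\rceil$. The $L^2$ Poincar\'e inequality gives $\|F-\Pi_rF\|^2\leq Cr^2\cE(F)\leq CM^{-1/2}m$. For $M$ large it follows that
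\[
\|\Pi_ru\|\sqrt m\geq\la\Pi_ru,F\ra=\|F\|^2-\la u,F-\Pi_rF\ra\geq\tfrac12\eta m.
\]
Lemma \ref{scale} then gives $\log(1/m)\geq c(\eta)M^{1/4}\delta^{-\gamma}$, which contradicts \eqref{mbounds} for $M$ large. Hence $\nu([\delta^2/M,M\delta^2])\geq(1-2\eta)m$. As $\eta$ is arbitrary, the proof is complete. \qed

\end{document}
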